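# Gray Codes for Permutations with Two Prefix Rotations or Three Prefix Reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gray codes for permutations that use very few kinds of transitions. For all $2\le k<n$, we show that the two push-to-the-top operations on indices $k$ and $n$ can list the whole group they generate, and that the list can be made cyclic if and only if $n-k$ is odd. This settles the generalization of the sigma-tau problem to two prefix rotations. It also shows that every Cayley digraph generated by prefix rotations has a Hamilton path. With the same tools we prove the conjecture of Sawada and Williams that the three longest prefix reversals admit a complete cyclic Gray code.

## I. Introduction

Rank modulation stores data in the relative order of the charges of $n$ flash-memory cells [1]. Data is written by raising one cell above all the others. This *push-to-the-top* operation, denoted $t_k$, rotates the first $k$ entries of the stored permutation. A Gray code built from such operations turns the cells into a counter, and it is natural to ask which small sets of operations still reach every state exactly once. In graph terms, this is the Hamiltonicity problem for the restricted rotator graphs of Stevens and Williams [2].

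The best-known instance, with $t_2$ and $t_n$, is the sigma-tau problem of Nijenhuis and Wilf. It was solved by Williams [3] and by Sawada and Williams [4]: there is always a Hamilton path, and there is a Hamilton cycle when $n$ is odd. The pair $t_{n-1},t_n$ was treated in [5], and some larger sets in [2]. For odd $n$, Holroyd [6] found a Hamilton cycle of the alternating group using all the odd indices ($n\ne5$), and a Hamilton path using $t_{n-2},t_n$ follows from the hypertrees of Guo, Duan and Xue [7]. Mütze's survey [8, Sec. 5] poses the general pair $t_k,t_n$ as an open problem.

A parallel question concerns prefix reversals. Zaks [9] listed all permutations cyclically using reversals of every length. Sawada and Williams [10] conjectured that the lengths $n-2$, $n-1$ and $n$ suffice. This is an instance of Lovász's problem for a family of cubic Cayley graphs, and it is still recorded as a conjecture in [11].

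In this paper we settle both problems. Our starting point is the snake-in-the-box construction of Yehezkeally and Schwartz [12]. They simulate a push-to-the-bottom operation by one short rotation within a run of full rotations, place renamed copies of a smaller code side by side, and splice the copies together. Their recursion uses a new operation at every level. We observe that a single operation $t_k$, applied at different moments of the run, rotates different windows of the permutation, so that the entire recursion can be carried out with two operations.

The base of the recursion uses the spanning structure found by Williams [3]. Splicing along alternating cycles goes back to change ringing (see [3], [6]). For windows of length three, the reduction to windows and an induction that keeps one small component both appear in [7].

Section II fixes notation and proves two splicing lemmas. Section III treats prefix rotations, and Section IV treats prefix reversals. Section V lists what remains open.

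## II. Preliminaries

We write permutations as words, and concatenate words inside brackets. The set of all words on $n$ symbols is $S_n$, and the set of even words is $A_n$. Operations act on positions and are composed from right to left. We use
$$t_k[a_1,\dots,a_n]=[a_k,a_1,\dots,a_{k-1},a_{k+1},\dots,a_n],$$
$$r_k[a_1,\dots,a_n]=[a_k,a_{k-1},\dots,a_1,a_{k+1},\dots,a_n].$$
A *renaming* is a bijection between alphabets, applied to each entry. Renamings commute with operations on positions, and any word can be renamed to any other word of the same length.

**Definition 1.** A *Gray code* over a set $G$ of words, using given operations, is a sequence of distinct words of $G$, each obtained from its predecessor by one of the operations. It is *complete* if it contains all of $G$, and *cyclic* if one of the operations takes its last word to its first.

Reading a code backwards inverts the operations, so the direction of rotation is immaterial.

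Let $\Phi$ be a permutation of a finite set, and let $g=(x_1\,x_2\cdots x_q)$ be a cycle. To *splice* $\Phi$ along $g$ is to replace it by $\Phi g$. Splices along disjoint cycles commute, and cycles of $\Phi$ that avoid the $x_i$ are unchanged. Write $\Phi_Z$ for the first-return map of $\Phi$ to a set $Z$. If $Z$ contains every $x_i$, then $(\Phi g)_Z=\Phi_Zg$.

**Lemma 2.**

1. If the $x_i$ lie on distinct cycles $K_i$, splicing replaces these by one cycle. It traverses $K_1,\dots,K_q$ in turn, each $K_i$ from $\Phi(x_i)$ to $x_i$.
2. Suppose that $m\ge1$ of the $x_i$ lie on one cycle, in the same cyclic order as in $g$, and that the others lie on distinct further cycles. Splicing replaces all these cycles by one cycle if $m$ is odd, and by two if $m$ is even.

*Proof.* The first claim follows from $\Phi g(x_i)=\Phi(x_{i+1})$. For the second, let $Z=\{x_1,\dots,x_q\}$. Then $\Phi_Z$ acts on the $m$ points as an $m$-cycle $\gamma$ and fixes the other points of $Z$. Every cycle of $\Phi_Zg$ meets the $m$ points, and its first-return map to them is $\gamma^2$. ∎

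We next describe a spanning structure. Let $M\ge2$, and let the alphabet be either $\mathbb Z_M\cup\{\infty\}$ or $\mathbb Z_M\cup\{\infty,\alpha,\beta\}$. For the first alphabet, the structure is that of [3].

A *necklace* is a class of words under cyclic shifts. We name it by the word $v=[v_1,v_2,\dots]$ read cyclically after $\infty$. It is *admissible* if $\alpha$ precedes $\beta$ in $v$, or if these symbols are absent. For admissible $v$, put
$$\mu(v)=\begin{cases}v_1+1,&v_1\in\mathbb Z_M,\\ 1,&v_1=\alpha.\end{cases}$$
The *fan* $e(v)$ is the pair consisting of the symbol $\mu(v)$ and the cyclic order left when that symbol is deleted. The necklaces of the fan are those obtained by reinserting the symbol anywhere. The *parent* $\pi(v)$ is obtained by moving $\mu(v)$ to the front of $v$. Finally, for $s\in\mathbb Z_M$, let $c_s=[s,s-1,\dots,s+1]$, followed by $[\alpha,\beta]$ if these symbols are present.

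**Lemma 3.** The incidence graph of admissible necklaces and fans is connected, and its only cycle is
$$c_0,\ e(c_0),\ c_1,\ e(c_1),\ \dots,\ c_{M-1},\ e(c_{M-1}).$$
Suppose that $\Phi$ has one cycle for each admissible necklace, and that we are given disjoint cycles $g_e$, one for each fan $e$, with one point on each necklace of $e$. Then splicing along all the $g_e$ leaves exactly two cycles.

*Proof.* Reinserting $\mu(v)$ anywhere but at the front preserves the first symbol. Hence the necklaces of $e(v)$ are $\pi(v)$ and those $u$ with $e(u)=e(v)$. The orientation $v\to e(v)\to\pi(v)$ therefore covers all edges and gives every vertex out-degree one.

Successive applications of $\pi$ move consecutive elements of $\mathbb Z_M$ to the front. After $M$ of them we reach some $c_s$, and $\pi(c_s)=c_{s+1}$. This proves the first claim.

Omit one fan $e(c_s)$. The remaining graph is a forest, and by Lemma 2(1) splicing turns each tree into one cycle. The omitted fan has two points on one of these cycles and one point on each of the others, so Lemma 2(2) applies with $m=2$. ∎

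## III. Two Prefix Rotations

Fix $2\le k<n$ and put $q=n-k+1$. For words of any length, let $\rho_j$ shift the entries in positions $j,\dots,j+q-1$ cyclically one step to the left. On words of length $n$ we have
$$t_k=t_n\rho_k. \tag{1}$$

The cycles $t_k$ and $\rho_k$ share exactly one position, so a suitable commutator is a 3-cycle on positions $k-1,k,k+1$. Its conjugates under powers of $t_n$ generate $A_n$. Thus $t_k$ and $t_n$ generate
$$G=\begin{cases}A_n,&k\text{ and }n\text{ both odd},\\ S_n,&\text{otherwise.}\end{cases}$$

### A. Construction

In this subsection $k\ge3$. We first remove one symbol from the problem.

**Definition 4.** A *$j$-line* is an orbit of $\rho_j$. A *scheme* on $S_N$ is a choice of a set of $j$-lines for each $1\le j\le N-q+1$. Let $f_j$ act as $\rho_j$ on the chosen $j$-lines and as the identity elsewhere. The *cycles* of the scheme are those of
$$F=f_1f_2\cdots f_{N-q+1}.$$
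For odd $q$, lines preserve parity, and we also speak of schemes on one parity class.

Given a scheme of length $n-1$, add a symbol $*$ to the alphabet. For a word $x$ of length $n$, let $p$ be the position of $*$, and let $w$ be the word read cyclically after $*$. Put $\phi(x)=t_kx$ if $p<k$ and $w$ lies on a chosen $(k-p)$-line. Otherwise put $\phi(x)=t_nx$.

**Lemma 5.** The map $\phi$ is a permutation, and $\phi^n[*,w]=[*,Fw]$. Hence its cycles correspond to those of the scheme. If $k$ and $n$ are odd, a scheme on $A_{n-1}$ gives in this way a permutation of $A_n$.

*Proof.* For $p<k$, the operation $\rho_k$ fixes $*$ and acts on $w$ as $\rho_{k-p}$. By (1), $\phi$ advances $*$ one position cyclically. It replaces $w$ by $f_{k-p}w$ if $p<k$, and leaves $w$ unchanged otherwise. This proves the first two claims. For the last, take $*=n$ and note that $t_k$ and $t_n$ are even. ∎

We construct schemes by induction on $N$, starting at $N=q+1$. At this length, let $L$ be the cyclic left shift of the whole word, and let $\tau$ exchange the first and last entries. Then $\rho_1=L\tau$ and $\rho_2=\tau L$.

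Let $Y_0$ and $Y_1$ be unions of 2-lines. Let $\phi_i$ act as $\tau=L\rho_2^{-1}$ on $Y_i$ and as $L$ elsewhere. Then $f_2=\tau\phi_0$ is the identity on $Y_0$ and equals $\rho_2$ elsewhere. Likewise, $f_1=\phi_1\tau$ is the identity on $\tau Y_1$ and equals $\rho_1$ elsewhere. Since $\tau\rho_2\tau=\rho_1$, the set $\tau Y_1$ is a union of 1-lines. We thus obtain a scheme with
$$F=\phi_1\phi_0. \tag{2}$$

Take the alphabet $\mathbb Z_q\cup\{\infty\}$. A fan with symbol $z$ and cyclic order $D$ determines the 2-line of all words $[z,D']$, where $D'$ is a cyclic shift of $D$. This line has one word in each necklace of the fan.

**Lemma 6.** If $q\ge4$ is even, some scheme on $S_{q+1}$ has a single cycle.

*Proof.* Define $\Phi(w,i)=(\phi_iw,i+1)$ on $S_{q+1}\times\mathbb Z_2$. By (2), it suffices to make $\Phi$ a single cycle.

Start with $Y_0=Y_1=\emptyset$. Since $q+1$ is odd, $\Phi$ has one cycle for each necklace, and $(w,0)$ and $(w,1)$ are antipodal on it. Putting the line $\ell$ of a fan into $Y_i$ splices $\Phi$ along the cycle of $\rho_2^{-1}$ on $\ell\times\{i\}$. Each fan therefore has two *copies* along which we may splice.

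Let $e=e(c_0)$ and $e'=e(c_1)$. The words of $e$ are $x_i=\rho_2^{-i}[c_1,\infty]$ for $0\le i<q$. Here $x_0$ lies in the necklace $c_1$, and $x_1$ lies in $c_0$. Write $x_i^\epsilon=(x_i,\epsilon)$.

Splice along one copy of every fan except $e$. By Lemmas 3 and 2(1), this leaves $q-1$ cycles. One of them contains $x_0^0,x_0^1,x_1^0,x_1^1$. For each $2\le i<q$, another contains $x_i^0$ and $x_i^1$.

We use the choice of the copy of $e'$ to control the order of the first four points. Perform that splice last. Just before it, $c_1$ lies on a cycle $K$, while $c_2$ and $c_0$ lie on another cycle $K'$. Each of $K$ and $K'$ carries one point of each copy of $e'$.

- On $K$, these two points separate $x_0^0$ from $x_0^1$. Indeed, both pairs were antipodal originally, and the splices of Lemma 2(1) preserve cyclic order.
- On $K'$, they do not separate $x_1^0$ from $x_1^1$. Indeed, the whole branch containing $c_0$ was inserted into the cycle of $c_2$ at a single place.

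After the splice, the four points have cyclic order $x_0^a,x_0^{a+1},x_1^b,x_1^{b+1}$ for some $a,b\in\mathbb Z_2$. Changing the copy of $e'$ changes $a$ but not $b$, so we may arrange that $a=b$. The first-return map to the four points is then a 4-cycle $\gamma$ with
$$\gamma^2=(x_0^0\,x_1^0)(x_0^1\,x_1^1).$$

Now splice along *both* copies of $e$. The first-return map to the points $x_i^\epsilon$ becomes
$$x_0^\epsilon\mapsto\gamma(x_1^\epsilon),\qquad x_i^\epsilon\mapsto x_{i+1}^{\epsilon+1}\ \ (1\le i\le q-2),\qquad x_{q-1}^\epsilon\mapsto\gamma(x_0^\epsilon).$$
Since $q-2$ is even, $x_1^\epsilon$ leads through $x_{q-1}^\epsilon$ to $\gamma(x_0^\epsilon)$. Every cycle thus meets the four points, and the first-return map to them is $\gamma^3$. This is a single cycle. ∎

**Lemma 7.** If $q\ge3$ is odd and $j\in\{1,2\}$, some scheme on $A_{q+1}$ has exactly two cycles, one of which is a $j$-line.

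*Proof.* Let $Y_0=Y_1$ be the union of the lines of all fans. By Lemma 3, $\phi_0$ has two cycles. Both $L$ and $\tau$ are odd, so $F=\phi_0^2$ has two cycles on each parity class. One cycle of $\phi_0$ is given by
$$[\infty,c_s]\mapsto[c_s,\infty]\mapsto[\infty,c_{s-1}],\qquad s\in\mathbb Z_q.$$
It yields the 2-line $\{[\infty,c_s]\}_s$ in one parity class and the 1-line $\{[c_s,\infty]\}_s$ in the other. A renaming takes either class to $A_{q+1}$. ∎

We pass from length $N-1$ to length $N$ in the same way for both parities of $q$. *Block* $s$ consists of the words ending in $s$, or of the even such words if $q$ is odd. We place a renamed copy of a scheme of length $N-1$ in each block, which fixes $f_1,\dots,f_{N-q}$. Choosing $(N-q+1)$-lines then amounts to splicing along them.

The $(N-q+1)$-line through $[P,u_1,\dots,u_q]$ has one word in each of the blocks $u_1,\dots,u_q$, in this cyclic order. We say that it has *prefix* $P$ and *type* $(u_1,\dots,u_q)$. The next lemma shows what the freedom of renaming provides.

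**Lemma 8.** Let $K$ be a cycle through all words on an alphabet. Let $x$ be a word, and let $\theta,\theta'$ be distinct renamings of order two. Each of the two cyclic orders of $x,\theta x,\theta'x$ occurs on some renamed copy of $K$.

*Proof.* Write $\theta x=ax$ and $\theta'x=bx$, where $a$ and $b$ are distinct involutions on positions. Let $\delta(w,w')$ be the number of steps from $w$ to $w'$ along $K$. Since $\delta(w,aw)+\delta(aw,w)=|K|$, the average of $\delta(w,aw)$ over all $w$ is $|K|/2$. The same holds for $b$.

The numbers $\delta(w,aw)$ and $\delta(w,bw)$ are never equal, so each is the smaller one for some $w$. Rename that $w$ to $x$. ∎

**Theorem 9.** If $q$ is even and $N\ge q+1$, some scheme on $S_N$ has a single cycle.

*Proof.* For $q\ge4$ the induction starts with Lemma 6. For $q=2$ it starts at $N=2$, where $S_2$ is a single line.

In the induction step, each block is one cycle. Choose $N_0\equiv N\pmod{q-1}$ with $q\le N_0\le2q-2$. It suffices to merge $N_0$ blocks. The rest can then be added $q-1$ at a time, using lines that meet exactly one merged block.

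Let $\ell$ be the line through $[P,u_1,\dots,u_q]$. If $N_0=q$, splice along $\ell$.

Suppose that $N_0=q+d$ with $d$ odd. Let the renaming $\theta'$ exchange $u_{q-d+1},\dots,u_q$ with $d$ symbols of $P$. After we splice along $\ell$, the words of $\theta'\ell$ in blocks $u_1,\dots,u_{q-d}$ appear on the merged cycle in this order. Its other words lie in new blocks. As $q-d$ is odd, splicing along $\theta'\ell$ merges $q+d$ blocks by Lemma 2(2).

The remaining case is $N_0=q+d+1$ with $d$ odd. Take $\theta'$ as before, and let $\theta$ exchange $u_q$ with a further symbol of $P$. By the previous case, splicing along $\ell$ and $\theta\ell$ merges $q+1$ blocks, whichever copies they contain.

For $i<q$, let $x_i$ be the word of $\ell$ in block $u_i$. Let $I_i$ be the arc of that block's cycle from $\theta x_i$ to $x_i$ if $i$ is odd, and from $x_i$ to $\theta x_i$ if $i$ is even. Each arc excludes its initial point. The merged cycle traverses $I_1,I_2,\dots,I_{q-1}$ consecutively.

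For $i\le q-d$, both $\theta$ and $\theta'$ fix $u_i$. By Lemma 8 we may therefore choose the copy in block $u_i$ so that $\theta'x_i\in I_i$. These $q-d$ words of $\theta'\ell$ then appear on the merged cycle in the order of their line. Lemma 2(2) adds the last $d$ blocks.

The lines used have distinct sets of blocks, so they are distinct. ∎

**Theorem 10.** If $q\ge3$ is odd, $N\ge q+1$ and $j\in\{1,2\}$, some scheme on $A_N$ has exactly two cycles, one of which is a $j$-line.

*Proof.* Call the line the *short* cycle, and the other cycle *long*. By Lemma 7 we may assume $N\ge q+2$. Use the alphabet $\mathbb Z_N$.

Blocks $0,\dots,N-2$ receive copies whose short cycle is a 2-line. Block $N-1$ receives a copy whose short cycle is a $j$-line. By renaming, each short cycle can be made to pass through any chosen word of its block.

Let $K_s$ denote the long cycle of block $s$, and for $s\le N-2$ let $K_{N+s}$ denote its short cycle. We shall merge $K_0,\dots,K_{2N-2}$. Define integers
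$$0=a_0<a_1<\dots<a_h=2N-1-q$$
by requiring $2\le a_1\le q-1$ and $a_{i+1}-a_i=q-1$ for $i\ge1$. All the $a_i$ are even.

We want a line $\ell_i$ that meets $K_{a_i},\dots,K_{a_i+q-1}$, except that for $a_i\ge N$ it meets $K_{a_i-N}$ in place of $K_{a_i}$. Each of the short cycles $K_N,\dots,K_{2N-2}$ is then assigned to exactly one line.

Give $\ell_i$ the blocks $a_i,\dots,a_i+q-1$ and a prefix beginning with $a_i-1$, all modulo $N$. Choose its type, and make its words even, as follows.

- If $N$ is odd, use the type $(a_i,\dots,a_i+q-1)$. If the parity is wrong, exchange the first two entries of the type for $i=0$, and the last two for $i\ge1$.
- If $N$ is even, use that type for $a_i<N$ and its reverse for $a_i\ge N$. Here the prefix has length at least three. If the parity is wrong, exchange its second and third entries.

In both cases, $\ell_0$ and $\ell_1$ visit the blocks $a_1,\dots,q-1$ in the same cyclic order.

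We claim that no 2-line contains words of two lines $\ell_i,\ell_{i'}$ with $i<i'$. Words on a 2-line agree in position 1 and in all positions beyond $q+1$. Agreement in position 1 forces $a_{i'}=a_i+N$. Then $N$ is even, so $N-1>q+1$, and the two types are opposite. Words of the two lines with the same last symbol therefore differ in position $N-1$. This proves the claim, and it also shows that the lines are distinct.

In each block $s\le N-2$, place the short cycle through the word of the line assigned to $K_{N+s}$. By the claim, the words of all other lines in this block lie on the long cycle. Block $N-1$ meets at most two of the $\ell_i$, and it contains $(N-1)!/(2q)\ge4$ different $j$-lines. Place its short cycle on one that avoids the $\ell_i$. Every $\ell_i$ now meets the intended cycles.

Splicing along $\ell_0$ merges $K_0,\dots,K_{q-1}$. The line $\ell_1$ has $q-a_1$ words on the result, in the correct order, and $q-a_1$ is odd. Thus Lemma 2(2) applies to it. Each later line meets the merged cycle once and meets $q-1$ new cycles, so Lemma 2(1) applies. Only the short cycle of block $N-1$ remains separate. ∎

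### B. The Parity Obstruction and the Classification

The following obstruction is a case of Rankin's theorem [13]. We include the short proof.

**Lemma 11.** If $n-k$ is even, there is no complete cyclic Gray code over $G$ using $t_k$ and $t_n$.

*Proof.* By (1), the successor map of such a code is $t_ng$, where $g$ is a permutation of $G$ with $g(w)\in\{w,\rho_kw\}$. Every nontrivial cycle of $g$ has odd length $q$, so $g$ is even. The number of cycles of $t_ng$ therefore has the same parity as the number of cycles of $t_n$ on $G$.

That number is $|G|/n$. It equals $(n-1)!$ with $n\ge4$, or $(n-1)!/2$ with $n\ge5$, and so it is even. ∎

**Theorem 12.** For all $2\le k<n$, there is a complete Gray code over $G$ using $t_k$ and $t_n$. There is a complete cyclic one if and only if $n-k$ is odd.

*Proof.* Lemma 11 gives necessity. For $k=2$, the existence claims are the theorem of [3], [4] stated in Section I. Let $k\ge3$, so that $n-1\ge q+1$.

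If $n-k$ is odd, then $q$ is even, and Theorem 9 and Lemma 5 give a complete cyclic code.

For the other cases, note that a cover of $G$ by two disjoint cyclic codes yields a complete code. Since $t_k$ and $t_n$ generate $G$, one of them takes a word $x$ of the first cycle to a word $y$ of the second. Traverse the first cycle so as to end at $x$, and then the second starting from $y$. If $k$ and $n$ are odd, Theorem 10 and Lemma 5 provide such a cover.

Finally, let $k$ and $n$ be even. Apply Theorem 10 with $j=1$ to each parity class of $S_{n-1}$. Lemma 5 gives a permutation $\phi$ of $S_n$ with four cycles.

Take a word $[W,u_1,\dots,u_{q-1}]$ of $S_{n-1}$, where $W$ has length $k-1$. For $0\le i<q$, put
$$p_i=\rho_k^i[W,u_1,\dots,u_{q-1},*],\qquad w_i=[u_1,\dots,u_i,W,u_{i+1},\dots,u_{q-1}].$$
In $p_i$ the symbol $*$ has position at least $k$. Hence $p_i$ lies on the cycle of $[*,w_i]$, and $\phi(p_i)=t_np_i$. By (1),
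$$t_kp_i=\phi(p_{i+1}), \tag{3}$$
with indices modulo $q$. Since $W$ has odd length, the parities of $w_0,\dots,w_{q-1}$ alternate.

Suppose that $q\ge5$. The distinct words $w_1,\dots,w_4$ all begin with $u_1$, so no two lie on a common 1-line. Place the two short cycles through $w_1$ and $w_2$. Then $p_1,\dots,p_4$ lie on four different cycles of $\phi$. Traverse these cycles in turn, the $i$th from $\phi(p_i)$ to $p_i$, and pass between them by (3). This is a complete code.

Suppose that $q=3$. The words $w_0$ and $w_2$ end in different symbols, so they are not on a common 1-line. Place a short cycle through $w_0$. Then $p_0,p_1,p_2$ lie on three different cycles. By (3), splicing along $(p_0\,p_1\,p_2)$ uses only permitted transitions. It leaves two cycles, which suffices. ∎

**Corollary 13.** Let $n\in R\subseteq\{2,\dots,n\}$. The operations $t_k$, $k\in R$, admit a complete Gray code over the group they generate. If $R$ contains integers of both parities, they admit a complete cyclic one.

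*Proof.* The case $R=\{n\}$ is trivial. Otherwise choose $k\in R\setminus\{n\}$, with parity opposite to that of $n$ if possible. Then $t_k$ and $t_n$ already generate the whole group, and Theorem 12 applies. ∎

When $k$ and $n$ are odd, all words in the code of Theorem 12 are even. It is therefore a non-cyclic snake-in-the-box code in Kendall's $\tau$-metric, of the largest possible size $n!/2$ [12], using only two operations.

## IV. Three Prefix Reversals

We now consider the undirected graph on $S_n$ with edges given by $r_{n-2}$, $r_{n-1}$ and $r_n$. It is related to rotations by the identities
$$r_nr_{n-1}=t_n,\qquad r_{n-2}=r_{n-1}t_{n-1}. \tag{4}$$

### A. Construction

Let $n\ge5$ and $M=n-3$. Use the alphabet $\mathbb Z_M\cup\{\infty,\alpha,\beta\}$, writing $\mathbb Z_M=\{1,\dots,M\}$. Call a word admissible if its necklace is. The operation $r_{n-1}$ reverses necklaces, so it maps the admissible words bijectively onto the others.

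To a fan with symbol $z$ and cyclic order $D$, assign the words $[D',z]$, where $D'$ is a cyclic shift of $D$. These form an orbit of $t_{n-1}$. Let $Y$ be the union of these orbits over all fans. Let $g$ act as $t_{n-1}$ on $Y$ and as the identity elsewhere. By Lemma 3, the permutation $\psi=t_ng$ of the admissible words has two cycles.

Replace each step of $\psi$ by the two steps
$$w\to r_{n-1}g(w)\to\psi(w).$$
By (4), the first is an $r_{n-2}$-edge if $w\in Y$ and an $r_{n-1}$-edge otherwise. The second is an $r_n$-edge. Each non-admissible word is an intermediate word exactly once. We obtain a subgraph $H$ consisting of two disjoint cycles that cover $S_n$.

We join these cycles by an exchange in which the symbol $\infty$ moves, as at the hub of Williams's Hamilton cycle [3]. Here the exchange also passes through a reversed necklace, which removes the dependence on the parity of $n$. Define
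$$w_i=t_{n-1}^{\,i}[\beta,M,\dots,1,\alpha,\infty],\qquad b_i=r_{n-1}w_i,$$
with indices modulo $M+2$. Explicitly,
$$w_i=[i-1,\dots,1,\alpha,\beta,M,\dots,i,\infty]\quad(1\le i\le M+1),\qquad b_0=[\alpha,1,\dots,M,\beta,\infty].$$
The words in this last display are admissible, and none of them lies in $Y$.

**Lemma 14.** The words $w_1,\dots,w_M,b_0$ lie in this cyclic order on one cycle of $\psi$. The word $w_{M+1}$ lies on the other.

*Proof.* Write $\langle v,x\rangle$ for the word of the necklace $v$ that ends in $x$. The operation $t_n$ keeps $v$ and replaces $x$ by its left neighbour in the cyclic order. The operation $t_{n-1}$ keeps $x$ last and moves it one place to the left in the cyclic order. The only words of $v$ in $Y$ are $\langle v,\mu(v)\rangle$ and, if $v$ has children, $\langle v,v_1\rangle$.

Suppose that $v$ is not one of the $c_s$. Apply Lemma 2(1) inductively, starting from the leaves. It shows that $\psi$ visits all words of $v$ and of its descendants in one stretch $T(v)$, from $t_n\langle v,\mu(v)\rangle$ to $\langle v,\mu(v)\rangle$. The stretches of the children are inserted between $\langle v,v_1\rangle$ and $\langle v,\infty\rangle$. Thus, within $T(v)$, all words of proper descendants precede $\langle v,\infty\rangle$.

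For $s\in\mathbb Z_M$, put
$$c_s'=[s-1,\dots,s+1,\alpha,\beta,s],\qquad c_s''=[s-1,\dots,s+1,\alpha,s,\beta].$$
Starting from $\langle c_s,s\rangle$, the map $\psi$ traverses $T(c_s')$ and then $T(c_s'')$. It next reaches $t_n\langle c_{s-1},s\rangle$ and continues leftwards to $\langle c_{s-1},s-1\rangle$. These paths, over all $s$, form one cycle. That cycle contains no word $\langle c_s,\infty\rangle$, so $w_{M+1}=\langle c_M,\infty\rangle$ lies on the other cycle.

For $1\le i<M$, the necklace of $w_{i+1}$ is the parent of the necklace of $w_i$, and $w_M=\langle c_M',\infty\rangle$. Hence $w_1,\dots,w_M$ occur in this order in $T(c_M')$. Finally, $M-1$ applications of $\pi$ take the necklace of $b_0$ to $c_M''$, so $b_0$ lies in $T(c_M'')$. ∎

**Theorem 15.** For every $n\ge4$, there is a complete cyclic Gray code over $S_n$ using $r_{n-2}$, $r_{n-1}$ and $r_n$.

*Proof.* For $n=4$ these are all the prefix reversals, and the claim is in [9]. Let $n\ge5$.

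All the edges $w_ib_i$ belong to $H$. In the direction given by $\psi$, they are traversed as $w_i\to b_i$ for $1\le i\le M+1$, and as $b_0\to w_0$. Delete them. By Lemma 14, $H$ falls into paths with the following endpoints:
$$b_i\sim w_{i+1}\ \ (1\le i<M),\qquad b_M\sim b_0,\qquad w_0\sim w_1,\qquad b_{M+1}\sim w_{M+1}.$$

Now add the edges $w_ib_{i+1}$, which are $r_{n-2}$-edges by (4). Denoting a new edge by a dash, we obtain the paths
$$w_1\sim w_0-b_1\sim w_2,$$
$$w_i-b_{i+1}\sim w_{i+2}\qquad(1\le i\le M-2),$$
$$w_{M-1}-b_M\sim b_0-w_{M+1}\sim b_{M+1}-w_M.$$
Together they use every old path and every new edge exactly once.

The middle family links the odd-indexed words among $w_1,\dots,w_M$ into one chain, and the even-indexed words into another. The first and last paths join these two chains at their two ends. The result is a single cycle through all of $S_n$. ∎

### B. Successor Calculation

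For $n\ge5$, the code of Theorem 15 has a local description. Every second step is $r_n$. At the other steps, write the current word as $[D,z]$, and apply $r_{n-2}$ in the following two cases.

1. We have $z\in\mathbb Z_M$ and $z=\mu(v)$. Here $v$ is obtained by reading $D$ cyclically after $\infty$, in the direction in which $\alpha$ precedes $\beta$.
2. We have $z=\infty$, and $D$ or its reverse is a cyclic shift of $[M,\dots,1,\alpha,\beta]$.

In all other cases apply $r_{n-1}$. The first case describes $Y\cup r_{n-1}Y$, and the second describes the words $w_i$ and $b_i$. A successor is thus computed in $O(n)$ time from the current word and one bit.

## V. Conclusion

We determined which Cayley digraphs generated by two prefix rotations have a Hamilton path and which have a Hamilton cycle. We deduced that any set of prefix rotations admits a complete Gray code over the group it generates. We also proved that the three longest prefix reversals admit a complete cyclic Gray code.

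For cyclic codes, one family of sets of rotations is not decided by our results: those with at least three lengths, all of the same parity. Lemma 11 does not apply to them, and Holroyd's theorem [6] shows that cyclic codes exist for some of them. We also leave open the other generalization of the sigma-tau problem proposed in [8], in which $t_n$ is paired with an arbitrary transposition. Finally, efficient ranking and unranking functions, like those of [12], would be needed to use the codes of Section III as memory cells.
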